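\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\score}{\mathrm{score}}
\newcommand{\srev}{\textnormal{\textsc{SRev}}}
\newcommand{\prev}{\textnormal{\textsc{PRev}}}

\begin{document}

\title{\Large A Short Proof of the PTAS for Optimal Partition Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller offers $n$ items to one additive buyer whose values for the items are independent. In a {\em partition mechanism} she divides the items into disjoint bundles and puts a price on each. Rubinstein \cite{Rub16} proved that the problem of maximizing revenue over these mechanisms has a deterministic PTAS.

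We give a short, self-contained proof of this theorem. We round all values, without bias, to a single arithmetic grid, and run a knapsack-style dynamic program. This replaces the sequence of transformations by which the original proof sorts the items into $O(\log n)$ classes. We also give a one-pass proof that a constant number of non-trivial bundles suffices. The only probabilistic tools are the union bound and one lemma based on Chebyshev's inequality.
\end{abstract}

\section{Introduction}

How should a seller price $n$ items for a single additive buyer with independent values? The revenue-optimal answer may involve lotteries \cite{HR15} and is intractable to compute \cite{DDT14}. On the other hand, the works \cite{HN17,LY13,BILW20} led to the result that a constant fraction of the optimal revenue is always earned by one of two elementary mechanisms: pricing the items individually, or pricing only the set of all items. {\em Partition mechanisms} include both. The seller divides the items into disjoint priced bundles, and the buyer takes whichever bundles he likes.

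The main theorem of Rubinstein \cite[Theorem 2]{Rub16} is that a partition mechanism within a factor $1-\delta$ of the best one can be found in polynomial time, with no assumption on the distributions beyond independence. His proof has two parts. The first shows that a constant number of bundles with more than one item is enough. The second modifies the distributions in several stages, until only $O(\log n)$ kinds of item remain and exhaustive search becomes affordable. This raises a question.

\begin{center}{\em Do we need to classify the items at all?}\end{center}

We show that we do not. It is enough to summarize each {\em bundle}, by a constant number of tail probabilities, and a dynamic program can keep track of these directly. We also shorten the first part, replacing a recursive merging procedure by a single merge. The result is a complete proof of the theorem in five short lemmas, with an explicit running time. It invokes no result from \cite{Rub16} or from the other works that we cite.

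\paragraph{Organization}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:techniques} explains the ideas and compares them with the original argument. Section \ref{sec:ptas} states and proves the theorem, and depends only on Section \ref{sec:prelim}.

\subsection{Related work}

The closest work is \cite{Rub16}, which contains the only earlier proof of the theorem that we know of. The plan of breaking up bundles that rarely sell and merging cheap ones is Rubinstein's, and is related to the core-tail decomposition of \cite{LY13,BILW20}. Our Lemmata \ref{lem:singletons} and \ref{lem:bundles} are versions of his Lemmata 1 and 2. He also proves, by a separate argument that we do not revisit, that exact optimization is strongly NP-hard. For general deterministic mechanisms, Chen et al.\ \cite{CMPY18} show that exact optimization is \#P-hard.

Our tools have precedents as well. The first-passage argument in Lemma \ref{lem:singletons} is the standard proof of the Hoffmann-J{\o}rgensen inequality \cite{HJ74}. Discarding nearly identical states of a dynamic program goes back to Ibarra and Kim \cite{IK75} (see also Woeginger \cite{Woe00}), and Cai and Daskalakis \cite{CD11} use a dynamic program over rounded distributions to price items for a unit-demand buyer.

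A similar simplification has taken place for stochastic knapsack. Bhalgat, Goel, and Khanna \cite{BGK11} reduce that problem to $O(\log n)$ classes of distributions. Li and Deshpande \cite{LD11} instead use constant-dimensional summaries obtained from Fourier series. Li and Yuan \cite{LYuan13} obtain such summaries from Le Cam's Poisson approximation, after a discretization that preserves the mean of the small values. Our rounding is a variant of theirs, and we borrow their term ``signature'', but we need neither Fourier nor Poisson approximation.

\section{Preliminaries}\label{sec:prelim}

The values $v_1,\dots,v_n$ are independent and non-negative. Each distribution is given explicitly, as a finite list of rational values and probabilities, and $N$ is the bit length of the input. For $B\subseteq[n]$ let $v(B)\triangleq\sum_{i\in B}v_i$; we use the same notation for other quantities indexed by items. The buyer takes a bundle $B$ priced at $\pi$ exactly when $v(B)\ge\pi$. We write:
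\begin{itemize}
\item $R(X,\pi)\triangleq\pi\cdot\Pr[X\ge\pi]$ for the revenue of a price $\pi\ge0$ against a random value $X$;
\item $r_i\triangleq\max_\pi R(v_i,\pi)$ for the revenue of item $i$ alone, which is found by trying each price in the support of $v_i$;
\item $\srev\triangleq r([n])$ for the revenue of selling all items separately; and
\item $\prev$ for the maximum of $\sum_B R(v(B),\pi_B)$ over all partitions of $[n]$ into bundles $B$ and all prices $\pi_B$.
\end{itemize}
If $v(B)\ge\pi>0$, then $v_i\ge\pi/n$ for some $i\in B$. The union bound gives $R(v(B),\pi)\le n\cdot r(B)$, and hence
\begin{equation}\label{eq:scale}
\srev\le\prev\le n\cdot\srev.
\end{equation}

\section{Techniques, intuition, and examples}\label{sec:techniques}

We measure all prices in one unit, chosen so that $\prev$ is about $1$. A bundle that rarely sells can be broken into single items. Of the other bundles, only a constant number can be expensive, because each expensive one earns a constant. The cheap ones can be merged all at once, because their total payment has small variance. If that payment has too small a mean to concentrate, we can afford to lose it. Working with an additive error thus removes the need for the price bands of \cite{Rub16}, for recursive merging within bands, and for a separate bound on the low bands.

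We are left with a constant number of bundles whose prices are bounded by a constant. If all values were multiples of a constant $h$, then a constant number of tail probabilities would tell us all we need to know about a bundle. The obvious ways of rounding to such a grid fail.

\begin{example}[Rounding without bias]
Take $n\gg1/h$ items, each worth exactly $1/n$. Rounding down to multiples of $h$ makes their bundle worthless, and rounding up makes it worth $nh$. Instead, round each item independently to $h$ with probability $1/(nh)$, and to $0$ otherwise. The total now has mean $1$ and variance at most $h$, however large $n$ is.
\end{example}

The same holds in general: unbiased rounding adds variance at most $hx$ to a bundle of value $x$, regardless of the number of items. This one step takes the place of four in \cite{Rub16}: rounding values and probabilities to a geometric grid, averaging low values, deleting unlikely high values, and reducing $O(\log^3n)$ classes to $O(\log n)$. We only have to be careful when carrying prices back to the true values.

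\begin{example}[A discount is necessary]
Let $1/h$ be an integer, and take an item worth exactly $1-h^2/2$. Its rounded value is $1$ with probability $1-h/2$, and $1-h$ otherwise. The best price for the rounded value is $1$, which the real buyer never pays.
\end{example}

Lemma \ref{lem:discount} says that a small discount absorbs noise of this kind, in either direction. We use it three times: to merge the cheap bundles, to pass to the rounded values, and to return from them.

\section{PTAS}\label{sec:ptas}

\begin{thm}[Rubinstein \cite{Rub16}]\label{thm:main}
Let $0<\delta<1$. From the explicit distributions of $n$ independent item values, one can deterministically compute a partition mechanism, including its prices, whose revenue is at least $(1-\delta)\prev$. The running time is $(n/\delta)^{O(\delta^{-18})}\cdot\poly(N)$, which is polynomial for every fixed $\delta$.
\end{thm}

\paragraph{Proof outline}
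Subsections \ref{sub:singletons}--\ref{sub:bundles} show that $k$ bundles with bounded prices, together with single items, are nearly optimal. Subsection \ref{sub:discretization} rounds the values to multiples of $h$, and Subsection \ref{sub:algorithm} optimizes over the rounded instance. Throughout,
\[
\epsilon\triangleq1/\lceil18/\delta\rceil,\qquad k\triangleq\epsilon^{-6},\qquad h\triangleq\epsilon^{9}.
\]

\subsection{Singletons}\label{sub:singletons}

When a bundle rarely sells, most of its sales are due to a single item.

\begin{lem}\label{lem:singletons}
Let $\pi$ be an optimal price for a bundle $B$, and suppose that $q\triangleq\Pr[v(B)\ge\pi]\le\epsilon^3$. Then $r(B)\ge(1-3\epsilon)\pi q$.
\end{lem}

\begin{proof}
Since $q<1$ we have $\pi>0$. The price $\epsilon\pi$ earns no more than $\pi$ does, so $\Pr[v(B)\ge\epsilon\pi]\le q/\epsilon$.

Add up the values in $B$ in order of index. Let $E_i$ be the event that the running sum first reaches $\epsilon\pi$ at item $i$. Let $F_i$ be the event that the items of $B$ after $i$ have total value at least $\epsilon\pi$. Each of these events implies $v(B)\ge\epsilon\pi$, the $E_i$ are disjoint, and $F_i$ is independent of $E_i$. Therefore
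\[
\sum_{i\in B}\Pr[E_i\cap F_i]\le\frac q\epsilon\sum_{i\in B}\Pr[E_i]\le\frac{q^2}{\epsilon^2}\le\epsilon q.
\]
If $v(B)\ge\pi$, then some $E_i$ occurs, and the items before $i$ contribute less than $\epsilon\pi$. So either $F_i$ occurs too, or $v_i\ge(1-2\epsilon)\pi$. By the union bound,
\[
\sum_{i\in B}\Pr[v_i\ge(1-2\epsilon)\pi]\ge(1-\epsilon)q.
\]
Pricing every item of $B$ at $(1-2\epsilon)\pi$ thus earns at least $(1-2\epsilon)(1-\epsilon)\pi q\ge(1-3\epsilon)\pi q$.
\end{proof}

\subsection{Discounts}

\begin{lem}\label{lem:discount}
Let $\gamma>0$, and let $X,Y\ge0$ be finitely supported random variables with $\E[(Y-X)^2\mid X]\le\gamma X$. Then for every $\pi\ge0$,
\begin{align}
R(Y,(1-\epsilon)\pi)&\ge(1-\epsilon)R(X,\pi)-\gamma/\epsilon^2,\label{eq:forward}\\
R(X,(1-\epsilon)\pi)&\ge(1-\epsilon)R(Y,\pi)-\gamma/\epsilon^2.\label{eq:back}
\end{align}
\end{lem}

\begin{proof}
We may assume $\pi>0$. Condition on $X=x$ and apply Chebyshev's inequality.
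\begin{itemize}
\item If $x\ge\pi$, then $Y<(1-\epsilon)\pi$ requires $|Y-x|>\epsilon x$. This has probability at most $\gamma x/(\epsilon x)^2\le\gamma/(\epsilon^2\pi)$.
\item If $x<(1-\epsilon)\pi$, then $Y\ge\pi$ requires $|Y-x|>\epsilon\pi$. This has probability at most $\gamma x/(\epsilon\pi)^2\le\gamma/(\epsilon^2\pi)$.
\end{itemize}
The first case gives $\Pr[Y\ge(1-\epsilon)\pi]\ge\Pr[X\ge\pi]-\gamma/(\epsilon^2\pi)$, and the second gives the same with $X$ and $Y$ exchanged. Multiply both by $(1-\epsilon)\pi$.
\end{proof}

\subsection{Bundles}\label{sub:bundles}

An {\em assignment} of a set of items is a partition $A=(B_0,B_1,\dots,B_k)$ of that set, with empty parts allowed. The items in $B_0$ are to be sold separately, and $B_1,\dots,B_k$ are to be sold as bundles.

\begin{lem}\label{lem:bundles}
If $\prev\le1$, then there are an assignment of $[n]$ and prices $\pi_1,\dots,\pi_k\in[0,\epsilon^{-3}]$ such that
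\[
r(B_0)+\sum_{j=1}^kR(v(B_j),\pi_j)\ge\prev-4\epsilon.
\]
\end{lem}

\begin{proof}
Take an optimal partition mechanism. Each of its bundles $B$ has a price $\pi_B$ that is optimal for $B$, and sells with some probability $q_B$, where $\sum_B\pi_Bq_B=\prev\le1$. There are three kinds of bundle.

{\em Rare bundles, with $q_B\le\epsilon^3$.} Put their items in $B_0$. By Lemma \ref{lem:singletons}, this keeps at least a $(1-3\epsilon)$-fraction of their revenue.

{\em Expensive bundles, with $q_B>\epsilon^3$ and $\pi_B>\epsilon^3$.} Keep them, with their prices. Each earns more than $\epsilon^6$, so there are at most $k-1$ of them. Each has $\pi_B\le1/q_B<\epsilon^{-3}$.

{\em Cheap bundles, with $q_B>\epsilon^3$ and $\pi_B\le\epsilon^3$.} Let $B_k$ be their union. Let $Y$ be the total that the buyer pays for them in the optimal mechanism, and let $\mu\triangleq\E[Y]\le1$. He never pays more for a bundle than its value, so $Y\le v(B_k)$. Payments for disjoint bundles are independent, so
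\[
\Var[Y]\le\sum_{B\text{ cheap}}\pi_B^2q_B\le\epsilon^3\mu.
\]
Set $\pi_k\triangleq(1-\epsilon)\mu$. Applying (\ref{eq:forward}) to the constant $X=\mu$, with $\pi=\mu$ and $\gamma=\epsilon^3$, gives
\[
R(v(B_k),\pi_k)\ge R(Y,\pi_k)\ge(1-\epsilon)\mu-\epsilon.
\]

In total we earn at least $(1-3\epsilon)\prev-\epsilon\ge\prev-4\epsilon$.
\end{proof}

\begin{rem}
Scaling so that $\prev=1$, we recover the structural result of \cite{Rub16}: at most $\epsilon^{-6}$ bundles with more than one item are needed to earn $(1-4\epsilon)\prev$.
\end{rem}

\subsection{Discretization}\label{sub:discretization}

\begin{defn}
Write $v_i=(a_i+f_i)h$, where $a_i$ is an integer and $0\le f_i<1$. The {\em rounded value} $w_i$ is $(a_i+1)h$ with probability $f_i$, and $a_ih$ otherwise, with independent randomness for each item. Let $P\triangleq\{0,h,2h,\dots,\epsilon^{-3}\}$. For an assignment $A=(B_0,\dots,B_k)$ of $[n]$, define
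\[
\score(A)\triangleq r(B_0)+\sum_{j=1}^k\max_{\pi\in P}R(w(B_j),\pi).
\]
The partition mechanism $M(A)$ sells each item of $B_0$ at its optimal price, and each non-empty $B_j$ with $j\ge1$ at $(1-\epsilon)$ times a price that attains the $j$th maximum.
\end{defn}

The $w_i$ are independent. The algorithm will compute with their distributions and never sample them. The numbers $r_i$ and the prices of the items in $B_0$ still refer to the true values.

\begin{lem}\label{lem:rounding}
(a) For every assignment $A$ of $[n]$, the revenue of $M(A)$ under the true values is at least $(1-\epsilon)\score(A)-\epsilon$.

(b) If $\prev\le1$, then some assignment of $[n]$ has score at least $\prev-6\epsilon$.
\end{lem}

\begin{proof}
Given $v_1,\dots,v_n$, the errors $w_i-v_i$ are independent, with mean $0$ and variance $h^2f_i(1-f_i)\le h^2f_i\le hv_i$. Hence, for every set $B$,
\[
\E\left[(w(B)-v(B))^2\mid v(B)\right]\le h\cdot v(B).
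\]
So Lemma \ref{lem:discount} applies to $X=v(B)$ and $Y=w(B)$, with additive loss $h/\epsilon^2=\epsilon/k$. Summing (\ref{eq:back}) over $B_1,\dots,B_k$ proves (a).

For (b), take the assignment and prices of Lemma \ref{lem:bundles}. Summing (\ref{eq:forward}) gives
\[
r(B_0)+\sum_{j=1}^kR(w(B_j),(1-\epsilon)\pi_j)\ge(1-\epsilon)(\prev-4\epsilon)-\epsilon\ge\prev-6\epsilon.
\]
Round each price $(1-\epsilon)\pi_j$ up to the nearest element of $P$. No sale is lost, because $w(B_j)$ is always a multiple of $h$. So the score is at least the left-hand side.
\end{proof}

\subsection{Algorithm}\label{sub:algorithm}

Let $\eta\triangleq\epsilon^{10}/n$. The {\em signature} of an assignment $(B_0,\dots,B_k)$ is the array of integers
\[
\left\lfloor\Pr[w(B_j)\ge\pi]/\eta\right\rfloor\qquad(1\le j\le k,\ \pi\in P).
\]
The following dynamic program builds, for each $i$, a list $L_i$ of assignments of the first $i$ items.
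\begin{enumerate}
\item Let $L_0$ contain only the empty assignment.
\item For $i=1,\dots,n$, add item $i$ to each member of $L_{i-1}$ in all $k+1$ ways. For each signature that occurs among the results, put in $L_i$ one result with that signature and the largest $r(B_0)$.
\item Return a member of $L_n$ with the highest score.
\end{enumerate}

\begin{lem}\label{lem:dp}
The dynamic program returns an assignment of $[n]$ whose score is within $\epsilon$ of the maximum. It runs in time $(n/\epsilon)^{O(\epsilon^{-18})}\cdot\poly(N)$.
\end{lem}

\begin{proof}
For disjoint sets $B,C$ and $\pi\in P$, independence gives
\begin{equation}\label{eq:convolution}
\Pr[w(B\cup C)\ge\pi]=\sum_z\Pr[w(C)=z]\cdot\Pr[w(B)\ge\pi-z],
\end{equation}
where $z$ ranges over the support of $w(C)$. Each $\pi-z$ either lies in $P$ or is negative, and in the latter case the last factor is $1$.

Let $s_i$ be the highest score of an assignment of $[n]$ whose restriction to the first $i$ items is in $L_i$. Then $s_0$ is the maximum score and $s_n$ is the score returned, so it suffices to show that $s_i\ge s_{i-1}-\epsilon/n$.

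Take an assignment that attains $s_{i-1}$. Its restriction to the first $i$ items is generated in round $i$. Replace this restriction by the member of $L_i$ with the same signature, and leave the later items where they are. The term $r(B_0)$ does not decrease. For each $j\ge1$, apply (\ref{eq:convolution}) with $B=B_j\cap[i]$ and $C=B_j\setminus[i]$. Since the signatures agree, $\Pr[w(B_j)\ge\pi]$ changes by at most $\eta$ for every $\pi\in P$. Prices in $P$ are at most $\epsilon^{-3}$, so the score drops by at most $k\epsilon^{-3}\eta=\epsilon/n$, as required.

Each list has at most $(1+1/\eta)^{k|P|}=(n/\epsilon)^{O(\epsilon^{-18})}$ members. With each member we store the exact probabilities $\Pr[w(B_j)\ge\pi]$ for $\pi\in P$, and we update them by (\ref{eq:convolution}) with $C=\{i\}$. The distribution of $w_i$ is computed directly from that of $v_i$, and its support is at most twice as large. The product of all denominators in the distributions of $w_1,\dots,w_n$ is a common denominator for the stored probabilities, so all numbers have polynomial length.
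\end{proof}

It remains to choose the unit of money, which we do by trying $n$ candidates.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\srev=0$, then every partition mechanism is optimal, by (\ref{eq:scale}). Otherwise, for each $G\in\{\srev,2\srev,\dots,n\srev\}$, divide all values by $G$ and run the dynamic program. Let $A_G$ be the assignment it returns, and let $\sigma_G$ be its score in the scaled instance. By Lemma \ref{lem:rounding}(a), the mechanism $M(A_G)$ with its prices multiplied by $G$ earns at least
\[
c_G\triangleq G\cdot\left((1-\epsilon)\sigma_G-\epsilon\right)
\]
in the original instance. This bound holds for every $G$. We output the mechanism with the largest $c_G$, and the running time follows from Lemma \ref{lem:dp}.

By (\ref{eq:scale}), some candidate satisfies $\prev\le G\le2\prev$. For this $G$ the scaled instance has optimal partition revenue $\prev/G\le1$, so Lemmata \ref{lem:rounding}(b) and \ref{lem:dp} give $\sigma_G\ge\prev/G-7\epsilon$. The output therefore earns at least
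\[
c_G\ge\prev-9\epsilon G\ge(1-18\epsilon)\prev\ge(1-\delta)\prev.\qedhere
\]
\end{proof}

\end{document}
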